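\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstv}{\mathrm{C}^*_{\mathrm{vec}}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathrm{I}}
\newcommand{\two}{\mathrm{II}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
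\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Vector support expansion and quantum uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braga, Eisner, and Sherman attach two \cstar-algebras to a represented semifinite von Neumann algebra, by bounding how much operators enlarge the supports of projections or of vectors. The first is always a quantum uniform Roe algebra. They showed that the second agrees with the first for abelian algebras, and is not a quantum uniform Roe algebra for $\cB(\ell_2)$ in standard form. We determine, for every semifinite algebra, trace, and representation, when the second is a quantum uniform Roe algebra and when the two agree. For a $\two_1$-factor, both happen exactly when the factor is not virtually isomorphic to its opposite. In type II we also split every vector constrained operator into a constrained part and a part that exchanges the algebra with its commutant, with a norm estimate of optimal order.
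\end{abstract}

\maketitle

\section{Introduction}

Uniform Roe algebras turn the large scale geometry of a space $X$ into operator algebra: one takes the operators on $\ell_2(X)$ that are supported on an entourage and closes up in norm \cite{Roe}. In \cite{BES}, B. Braga, J. Eisner, and D. Sherman carried this construction from $\ell_\infty(X)$ to an arbitrary represented von Neumann algebra, with N. Weaver's quantum relations \cite{Weaver} as entourages. Their principal new examples are the support expansion \cstar-algebras, whose commutative theory is developed in \cite{BES2}. These come in a projection version and a vector version. Here we determine exactly when the vector version is a quantum uniform Roe algebra, and exactly when the two versions coincide.

We recall the definitions. A \emph{quantum relation} on a von Neumann algebra $\cM\subset\cB(H)$ is a weak$^*$-closed $\cM'$-bimodule in $\cB(H)$. A \emph{quantum coarse structure} is a family of quantum relations that contains $\cM'$ and is stable under subrelations, adjoints, and weak$^*$-closed spans of sums and products. The norm closure of its union is a \emph{quantum uniform Roe algebra} on $\cM\subset\cB(H)$. Let $\tau$ be a faithful normal semifinite trace on $\cM$. Write $s^\cM(\xi)$ and $s^\cM_\ell(a)$ for the least projections of $\cM$ that fix the vector $\xi$ and the range of the operator $a$. Then $a\in\cB(H)$ is \emph{$\lambda$-vector constrained} if
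\begin{equation}\label{vec}
\tau(s^\cM(a\xi)),\ \tau(s^\cM(a^*\xi))\leq\lambda\,\tau(s^\cM(\xi)),\qquad\forall\xi\in H,
\end{equation}
and \emph{$\lambda$-constrained} if
\begin{equation}\label{proj}
\tau(s_\ell^\cM(aq)),\ \tau(s_\ell^\cM(a^*q))\leq\lambda\,\tau(q),\qquad\forall q\in\Proj(\cM).
\end{equation}
We drop $\lambda$ to mean ``for some $\lambda$.'' Both conditions define $*$-algebras. Their closures are the \emph{vector support expansion \cstar-algebra}, which we denote by $\cstv(\cM,\tau)$, and the \emph{support expansion \cstar-algebra} $\cstu(\cM,\mathscr V_\tau)$.

The constrained operators are the union of a quantum coarse structure $\mathscr V_\tau$ \cite[Theorem 5.5]{BES}. Condition \eqref{proj} always implies \eqref{vec}, and the converse holds for abelian $\cM$ \cite[Theorem 5.10 and its proof]{BES}. On the other hand, $\cstv(\cM,\tau)$ is not a quantum uniform Roe algebra when $\cM$ is $\cB(\ell_2)$ in standard form \cite[Theorem 5.12]{BES}. As far as we know, no algebra of type II has been treated in the literature.

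We show that there are just two obstructions, one for each summand in the type decomposition $\cM=\cM_\one\oplus\cM_\two$, $H=H_\one\oplus H_\two$. To describe the type I summand, let $\cZ$ be its center. There are projections $z_{m,n}\in\cZ$, indexed by pairs of nonzero cardinals, and a trace $\mu$ on $\cZ$ such that
\[H_\one=\bigoplus_{m,n}L_2(\cZ z_{m,n},\mu)\otimes\mathrm{HS}_{m\times n}.\]
Here $\mathrm{HS}_{m\times n}$ denotes the Hilbert--Schmidt matrices with $m$ rows and $n$ columns, $\cM z_{m,n}=\cZ z_{m,n}\bar\otimes\cB(\ell_2(m))$ acts on the left, and $\tau=\mu\otimes\Tr$. For $k\in\N$, the projections
\[t_k=\sum_{m\geq k}\sum_n z_{m,n},\qquad w_k=\sum_m\sum_{n\geq k}z_{m,n}\]
record where these matrices are tall and where they are wide.

\begin{definition}
\begin{enumerate}
\item A \emph{row--column exchange} is a $*$-isomorphism $\alpha:\cZ z\to\cZ z'$, where $z,z'\in\Proj(\cZ)$, such that $C^{-1}\mu\leq\mu\circ\alpha\leq C\mu$ for some $C$, and $\alpha(zw_k)t_k\neq0$ for all $k\in\N$.
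\item A \emph{mirror} of $\cM$ is a normal unital $*$-anti-homomorphism $\theta:p\cM p\to q\cM q$, where $p,q\in\cM_\two$ are nonzero projections of finite trace, such that $L_2(q\cM q)$ has finite Murray--von Neumann dimension over $(p\cM p,\tau)$ for the action $x\cdot\xi=\xi\theta(x)$. We call $\cM$ \emph{chiral} if it has no mirror.
\end{enumerate}
\end{definition}

Our main result needs no factoriality or separability assumption.

\begin{theorem}\label{ThmMain}
Let $\cM\subset\cB(H)$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$.
\begin{enumerate}
\item $\cstv(\cM,\tau)$ is a quantum uniform Roe algebra on $\cM\subset\cB(H)$ if and only if $\cM$ is chiral and $t_kw_k=0$ for some $k$. In this case it is the support expansion \cstar-algebra of $(\cZ\oplus\cM_\two,\mu\oplus\tau)$.
\item The following are equivalent:
\begin{enumerate}
\item every vector constrained operator is constrained;
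\item $\cstv(\cM,\tau)=\cstu(\cM,\mathscr V_\tau)$;
\item $\cM$ is chiral and there is no row--column exchange.
\end{enumerate}
\end{enumerate}
\end{theorem}

Two $\two_1$-factors are \emph{virtually isomorphic} if one is a finite index subfactor of an amplification of the other.

\begin{corollary}\label{CorFactor}
Let $\cM\subset\cB(H)$ be a $\two_1$-factor. If $\cM$ is virtually isomorphic to $\cM^\op$, then $\cstv(\cM,\tau)$ is not a quantum uniform Roe algebra on $\cM\subset\cB(H)$. Otherwise, \eqref{vec} and \eqref{proj} are equivalent, with the same $\lambda$.
\end{corollary}

Both alternatives occur (Example \ref{ExChiral}). We also describe the gap between \eqref{vec} and \eqref{proj} when mirrors exist. Let $\tau'$ be the trace on $\cM'$ with $\tau'(s^{\cM'}(\xi))=\tau(s^\cM(\xi))$ for all $\xi$. Call $b\in\cB(H)$
\begin{align*}
\text{\emph{$\lambda$-even} if }\quad&\tau(s^\cM_\ell(bq))\leq\lambda\tau(q)\ \text{ and }\ \tau'(s^{\cM'}_\ell(bq'))\leq\lambda\tau'(q'),\\
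\text{\emph{$\lambda$-odd} if }\quad&\tau'(s^{\cM'}_\ell(bq))\leq\lambda\tau(q)\ \text{ and }\ \tau(s^{\cM}_\ell(bq'))\leq\lambda\tau'(q'),
\end{align*}
for all $q\in\Proj(\cM)$ and $q'\in\Proj(\cM')$.

\begin{theorem}\label{ThmBounded}
Let $\cM\subset\cB(H)$ be of type $\two$ and let $a$ be $\lambda$-vector constrained. Then $a$ is uniquely the sum of an even operator $a_+$ and an odd operator $a_-$. Moreover, $a_+$ and $a_+^*$ are $\lambda$-even, $a_-$ and $a_-^*$ are $\lambda$-odd, and
\[\|a_\pm\|\leq2\sqrt\lambda\,\|a\|.\]
\end{theorem}

In particular $a_+$ is $\lambda$-constrained. The order $\sqrt\lambda$ is optimal (Example \ref{ExSharp}). One may compare the theorem with R. Kadison's splitting of a Jordan isomorphism into a multiplicative and an anti-multiplicative part \cite{Kadison}.

\smallskip

The paper is organized as follows. In Section \ref{SecPrelim} we view vectors as measurable operators, so that \eqref{vec} becomes a bound on rank, and we differentiate at a point of maximal rank. For matrices this device goes back to H. Flanders \cite{Flanders}. Our two lemmas are continuous versions of facts about multilinear matrices of low rank (cf.\ \cite{EGOW}) and about locally linearly dependent operators \cite{Amitsur,BresarSemrl}.

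Section \ref{SecSplit} constructs $a_+$ and $a_-$ as possibly unbounded maps. We first split $a$ along an increasing sequence of matrix subalgebras. The constraint on $a^*$ then shows that the result does not depend on the sequence. In Section \ref{SecHom} we represent even maps by $*$-homomorphisms and obtain a mirror from any nonzero odd part.

Theorem \ref{ThmBounded} is proved in Section \ref{SecBounded} and Theorem \ref{ThmMain} in Section \ref{SecMain}. These two sections are independent of each other. The latter uses the abelian theorem of \cite{BES} and adapts the proof of \cite[Theorem 5.12]{BES}.

\section{Preliminaries: rank}\label{SecPrelim}

\subsection{Basic notation}
We refer to \cite{Takesaki} for von Neumann algebras and to \cite{FackKosaki} for measurable operators. Let $\cL=\cM\bar\otimes\cB(K)$, where $K$ is a sufficiently large infinite-dimensional Hilbert space. Denote $\tau\otimes\Tr$ again by $\tau$, and put $L_2=L_2(\cL,\tau)$. There are projections $p_H,q_H\in\cL$ of central support $1$ such that $H=p_HL_2q_H$, with $\cM=p_H\cL p_H$ acting on the left and $\cM'$ given by $q_H\cL q_H$ acting on the right. By the comparison theorem, we may arrange that some projection $p_0\leq p_H\wedge q_H$ is equivalent to $p_H$ on one central summand and to $q_H$ on the complementary summand. We extend operators on $H$ by zero to $L_2$. This preserves \eqref{vec}, now read for $\cL\subset\cB(L_2)$.

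For a set $S$ of $\tau$-measurable operators, let $s_\ell(S)$ and $s_r(S)$ be the joins of the left and right supports of its members, and let $d_\ell(S)$ and $d_r(S)$ be their traces. For a single $x$ both traces equal its \emph{rank} $\rk x$. Thus $\rk\xi=\tau(s^\cM(\xi))$ for $\xi\in H$. Let $\cF$ be the $*$-algebra of measurable operators of finite rank. We use the following standard facts freely, also for matrices over $\cF$ with the unnormalized trace.
\begin{itemize}
\item Rank is subadditive. Multiplying $S$ on either side by a fixed operator does not increase $d_\ell(S)$ or $d_r(S)$, and $d_\ell(S)$ is the supremum of the ranks of finite rows from $S$.
\item Rank, $\|\cdot\|_1$, and $\|\cdot\|_2$ are lower semicontinuous for convergence in measure. The metric $\rk(x-y)$ on $\cF$ is complete, and convergence in rank implies convergence in measure.
\item Every $x\in\cF$ has a partial inverse $x^+\in s_r(x)\cF s_\ell(x)$, with $x^+x=s_r(x)$ and $xx^+=s_\ell(x)$. There are projections $P$ of arbitrarily small trace for which $P^\perp x$ and $xP^\perp$ are bounded. If $\tau(g)<\infty$, inversion in $g\cF g$ is continuous in measure.
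\end{itemize}
We also need Wedderburn's formula: if $x\in\cF$ and $w=(PxQ)^+$ for projections $P,Q$, then
\begin{equation}\label{wedd}
\rk(x-xwx)=\rk x-\rk w.
\end{equation}
Indeed, $wxw=w$, so the ranges of $xwx$ and $x(1-wx)$ are independent and span the range of $x$.

A \emph{modification} of a map $b$ is a finite sum of maps $\xi\mapsto x\,b(y\xi y')\,x'$ with bounded coefficients $x,x',y,y'$. Modifications of vector constrained operators are vector constrained. For a projection $P\in\cL$ we write
\[b^P(\xi)=P^\perp b(\xi)P^\perp.\]
If $b^P=0$ for projections $P$ of arbitrarily small trace, then $b=0$.

Until Section \ref{SecMain}, our arguments about $\cL$ use only that it is semifinite and properly infinite. They therefore apply to $\cL\oplus\cL^\op$. Composing with the identity map $\cL\to\cL^\op$ lets us exchange left and right in the target of a map. This is what we mean by \emph{symmetry}.

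\subsection{Elements of maximal rank}

\begin{lemma}\label{LemMax}
Let $Y,Z$ be Hilbert spaces and let $\beta:Y\times Z\to L_2$ be a bounded bilinear map with $\delta=\sup\rk\beta(y,z)<\infty$. Then some $x_0=\beta(y_0,z_0)$ has rank $\delta$. With $P=s_\ell(x_0)$ and $Q=s_r(x_0)$, we have $P^\perp\beta(y,z_0)Q^\perp=0$ and
\begin{equation}\label{schur}
P^\perp\beta(y,z)Q^\perp=P^\perp\big(\beta(y,z_0)x_0^+\beta(y_0,z)+\beta(y_0,z)x_0^+\beta(y,z_0)\big)Q^\perp
\end{equation}
for all $y,z$. In particular, if the values of a bounded operator $T:Y\to L_2$ have bounded rank, then $P^\perp T(Y)Q^\perp=0$, where $P,Q$ are the supports of one of these values.
\end{lemma}

\begin{proof}
First consider any polynomial $x(t)=x_0+tx_1+t^2x_2$ over $\cF$, and let $P,Q$ be the supports of $x_0$. Put $c_i=x_0^+x_iQ$ and
\[g(t)=x_0^+x(t)Q=Q+tc_1+t^2c_2.\]
Then $g(t)$ is invertible in $Q\cF Q$ unless $1/t$ is an eigenvalue of $\left(\begin{smallmatrix}-c_1&-c_2\\Q&0\end{smallmatrix}\right)$. There are only countably many eigenvalues, since the eigenspaces are independent and their traces sum to at most $2\tau(Q)$. So $\rk x(t)\geq\rk x_0$ for all but countably many $t$.

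Restricting $\beta$ to affine lines, we see that the nonempty open sets $\{\rk\beta>\delta-1/k\}$ are dense. By the Baire category theorem the supremum is attained at some $(y_0,z_0)$.

Now take $x(t)=\beta(y_0+ty,z_0+tz)$. Off a countable set, $w(t)=(Px(t)Q)^+=g(t)^{-1}x_0^+$ has rank $\delta$, so $x(t)=x(t)w(t)x(t)$ by \eqref{wedd}. Hence
\[P^\perp(tx_1+t^2x_2)Q^\perp=t^2P^\perp(x_1+tx_2)w(t)(x_1+tx_2)Q^\perp.\]
As $t\to0$, $w(t)\to x_0^+$ in measure. This gives $P^\perp x_1Q^\perp=0$, and then $P^\perp x_2Q^\perp=P^\perp x_1x_0^+x_1Q^\perp$. Here $x_1=\beta(y,z_0)+\beta(y_0,z)$ and $x_2=\beta(y,z)$. Put $z=0$ in the first identity to get the first assertion. From the second identity, subtract its special cases $y=0$ and $z=0$ to get \eqref{schur}. The last statement is the case $Z=\C$.
\end{proof}

\begin{lemma}\label{LemLeft}
Let $V$ be a finite-dimensional vector space, $Y$ a set, and $\beta:V\times Y\to\cF$ linear in the first variable, with $d_\ell(\beta(v,Y))<\infty$ for all $v$. Then there are $v_0\in V$ and a linear map $A:V\to\cF P$, where $P=s_\ell(\beta(v_0,Y))$, such that
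\[P^\perp\beta(v,y)=A(v)\beta(v_0,y),\qquad\forall v\in V,\ y\in Y.\]
\end{lemma}

\begin{proof}
Fix a basis $(v_i)$ of $V$. The joint left support of the columns $(\beta(v_i,y))_i$, $y\in Y$, has finite trace. Since $\cL$ is properly infinite, it equals $WW^*$ for a column partial isometry $W=(W_i)_i$. Extend $v_i\mapsto W_i$ to a linear map $v\mapsto W(v)$, and put $B(y)=\sum_iW_i^*\beta(v_i,y)$. Then $\beta(v,y)=W(v)B(y)$ and $s_\ell(B(Y))=W^*W$, so $s_\ell(\beta(v,Y))=s_\ell(W(v))$. Lemma \ref{LemMax} gives $v_0$ with $P^\perp W(v)Q^\perp=0$ for all $v$, where $P,Q$ are the supports of $W(v_0)$. Take $A(v)=P^\perp W(v)W(v_0)^+$.
\end{proof}

\section{Even and odd parts}\label{SecSplit}

\begin{definition}
A \emph{corner} is a space $X=pL_2q$, where $p,q$ are projections of finite trace in the type II summand of $\cL$. A linear map $b:X\to\cF$ is \emph{$\lambda$-even} if
\[d_\ell(b(eX))\leq\lambda\tau(e)\quad\text{and}\quad d_r(b(Xf))\leq\lambda\tau(f)\]
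for all projections $e\leq p$ and $f\leq q$. It is \emph{$\lambda$-odd} if the same holds with $d_\ell$ and $d_r$ interchanged. It is \emph{vector constrained} if its extension by zero is a bounded vector constrained operator on $L_2$.
\end{definition}

\begin{theorem}\label{ThmSplit}
Let $a\in\cB(L_2)$ be $\lambda$-vector constrained and let $X$ be a corner. Then $a|_X$ is uniquely the sum of an even map $a_+$ and an odd map $a_-$. These are $\lambda$-even and $\lambda$-odd, respectively, and there are projections $P$ of arbitrarily small trace for which $a_+^P$ and $a_-^P$ are vector constrained.
\end{theorem}

\subsection{Splitting along a tower}
A \emph{left tower} on $X=pL_2q$ is an increasing union $D$ of unital $*$-subalgebras $D_n\simeq\mathrm M_n(\C)$ of $p\cL p$, where $n$ runs over the powers of $2$. It acts on $X$ by left multiplication. A \emph{right tower} lies in $q\cL q$ and acts by right multiplication. Both exist because these algebras have type II. For a projection $e$ in a tower of either kind, let $e\cdot X$ be its range on $X$. Each $D_n$ gives a factorization $X=\C^n\otimes X_0$, in which the spaces $u\otimes X_0$, $u\neq0$, are the ranges of the minimal projections.

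Say that a linear map $b:X\to\cF$ is \emph{$\ell$-controlled on $D$}, with constant $C$, if
\[d_\ell(b(e\cdot X))\leq C\tau(e),\qquad\forall e\in\Proj(D).\]
Define \emph{$r$-controlled} in the same way, using $d_r$.

\begin{lemma}\label{LemUnique}
Let $b:\C^n\otimes X_0\to\cF$ be linear, with $d_\ell(b(u\otimes X_0))\leq\delta$ and $d_r(b(u\otimes X_0))\leq\delta$ for all $u$. Then $b^R=0$ for a projection $R$ of trace at most $2\delta$. Consequently, a map that is both $\ell$-controlled and $r$-controlled on a tower is zero.
\end{lemma}

\begin{proof}
Lemma \ref{LemLeft} gives $P^\perp b(u\otimes\zeta)=A(u)b(u_0\otimes\zeta)$, where $P=s_\ell(b(u_0\otimes X_0))$. Take $R=P\vee s_r(b(u_0\otimes X_0))$. For the last statement let $n\to\infty$.
\end{proof}

\begin{proposition}\label{PropTower}
Let $a:X\to L_2$ be $\lambda$-vector constrained and let $D$ be a tower. Then $a=a_{\ell,D}+a_{r,D}$, where the summands are respectively $\ell$-controlled and $r$-controlled on $D$ with constant $\lambda$. There are projections $P$ of arbitrarily small trace for which $a_{\ell,D}^P$ and $a_{r,D}^P$ are vector constrained.
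\end{proposition}

\begin{proof}
Let $\delta_n=\lambda\tau(1_D)/n$. The bilinear map $(u,\zeta)\mapsto a(u\otimes\zeta)$ associated with $D_n$ has ranks at most $\delta_n$. Choose $x_0=a(u_0\otimes\zeta_0)$ as in Lemma \ref{LemMax}, and define linear maps on $X$ by
\[b_n(u\otimes\zeta)=a(u\otimes\zeta_0)x_0^+a(u_0\otimes\zeta),\qquad c_n(u\otimes\zeta)=a(u_0\otimes\zeta)x_0^+a(u\otimes\zeta_0).\]
We have $d_\ell(b_n(e\cdot X))\leq\lambda\tau(e)$ and $d_r(c_n(e\cdot X))\leq\lambda\tau(e)$ for minimal, and hence for all, projections $e\in D_n$. By \eqref{schur}, $(a-b_n-c_n)^{R_n}=0$ for a projection $R_n$ of trace at most $2\delta_n$.

For $R=R_n\vee R_{2n}$, the map $(b_n-b_{2n})^R=(c_{2n}-c_n)^R$ satisfies the hypothesis of Lemma \ref{LemUnique} at level $n$, with $\delta=2\delta_n$. So $(b_n-b_{2n})^{S_n}=0$ for a projection $S_n$ of trace at most $7\delta_n$. It follows that $b_n$ converges pointwise in rank to a linear map $a_{\ell,D}$, and that $c_n$ converges to $a_{r,D}=a-a_{\ell,D}$. The bounds on $d_\ell$ and $d_r$ pass to the limit.

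Finally, $a_{\ell,D}^P=b_n^P$ whenever $P$ dominates $S_n\vee S_{2n}\vee\cdots$, a projection of trace at most $14\delta_n$. The map $b_n$ has the form $\xi\mapsto\sum_{j=1}^nm_ja(y_j\cdot\xi)$, with $m_j\in\cF$ and $y_j\in D_n$. Enlarging $P$ slightly makes every $P^\perp m_j$ bounded. Then $a_{\ell,D}^P$ and $a_{r,D}^P$ are modifications of $a$.
\end{proof}

\subsection{Comparing two towers}
The next lemma says that the left and right actions on $X$ cannot both be carried to the same side. Its proof uses the constraint on the adjoint.

\begin{lemma}\label{LemVanish}
Let $c:X\to L_2$ be vector constrained. If $c$ is $\ell$-controlled on both a left tower and a right tower, then $c=0$. By symmetry the same holds with ``$r$-controlled.''
\end{lemma}

\begin{proof}
Suppose $c$ is $\lambda$-vector constrained. Let $n=k^2$, with $k$ a power of $2$. The two towers give $X=\C^n\otimes X_0\otimes\C^n$, where $X_0$ is a smaller corner. For a constant $\Lambda>0$ independent of $n$,
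\[d_\ell(c(u\otimes X_0\otimes\C^n)),\ d_\ell(c(\C^n\otimes X_0\otimes v))\leq\Lambda/n,\qquad\forall u,v\in\C^n.\]
By Lemma \ref{LemLeft}, there are $u_0$ and $A$ such that
\begin{equation}\label{first}
P_0^\perp c(u\otimes\xi\otimes v)=A(u)c(u_0\otimes\xi\otimes v),\quad\text{where }P_0=s_\ell(c(u_0\otimes X_0\otimes\C^n)).
\end{equation}

The projections $s_\ell(c(u_0\otimes X_0\otimes v))$ lie under $P_0$, and $\tau(P_0)\leq\Lambda/n$. Take joins of them one at a time, for as long as the trace can be increased by more than $\Lambda/(nk)$. This stops after at most $k$ vectors $v_j$, with a join $R$ that satisfies
\[d_\ell(R^\perp c(u_0\otimes X_0\otimes v))\leq\Lambda/(nk),\qquad\forall v\in\C^n.\]
A second application of Lemma \ref{LemLeft} gives $v_0$ and $A'$ such that, with $c_0(\xi)=R^\perp c(u_0\otimes\xi\otimes v_0)$ and $R_1=s_\ell(c_0(X_0))$,
\begin{equation}\label{second}
R_1^\perp R^\perp c(u_0\otimes\xi\otimes v)=A'(v)c_0(\xi).
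\end{equation}
Put $P=P_0\vee s_\ell(A(\C^n)R)\vee s_\ell(A(\C^n)R_1)$. By \eqref{first}, the middle projection is the joint left support of the sets $P_0^\perp c(\C^n\otimes X_0\otimes v_j)$, so its trace is at most $k\Lambda/n$. The last projection has trace at most $n\tau(R_1)\leq\Lambda/k$. Thus $\tau(P)\leq3\Lambda/k$. By \eqref{first} and \eqref{second}, $P^\perp c$ vanishes on $\C^n\otimes\ker c_0\otimes\C^n$.

Since $c_0^*(\eta)=c_0^*(R_1\eta)$, every value of $c_0^*$ has rank at most $\lambda\Lambda/(nk)$. Lemma \ref{LemMax} gives $S^\perp c_0^*(L_2)T^\perp=0$, where $S,T$ are the supports of one such value. This says that $S^\perp X_0T^\perp\subset\ker c_0$. Hence every $\zeta\in X$ differs from an element of $\C^n\otimes\ker c_0\otimes\C^n$ by a vector of rank at most $n(\tau(S)+\tau(T))\leq2\lambda\Lambda/k$. We conclude that $\rk c(\zeta)\leq(3+2\lambda^2)\Lambda/k$, and we let $k\to\infty$.
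\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSplit}]
Uniqueness follows from Lemma \ref{LemUnique}. Fix a left tower $D$ and a right tower $E$.

We claim that a vector constrained map $b$ that is $\ell$-controlled on $D$ is $r$-controlled on $E$. For $e\in\Proj(D)$ and $R=s_\ell(b(eX))$, the map
\[\xi\mapsto R^\perp b_{\ell,E}(e\xi)=-R^\perp b_{r,E}(e\xi)\]
is both $\ell$-controlled and $r$-controlled on $E$, so it vanishes. Thus $b_{\ell,E}$ is $\ell$-controlled on both towers. By Proposition \ref{PropTower} and Lemma \ref{LemVanish}, $b_{\ell,E}^P=0$ for projections $P$ of arbitrarily small trace. So $b=b_{r,E}$, as claimed. By symmetry, a vector constrained map that is $r$-controlled on $D$ is $\ell$-controlled on $E$.

Apply this to $a_{\ell,D}^P$ and $a_{r,D}^P$, with $P$ as in Proposition \ref{PropTower}. Then $a_{\ell,D}^P-a_{r,E}^P=a_{\ell,E}^P-a_{r,D}^P$ is controlled on $E$ in both senses, hence zero. Therefore we may set
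\[a_+=a_{\ell,D}=a_{r,E},\qquad a_-=a_{r,D}=a_{\ell,E},\]
and these maps do not depend on the towers.

Let $e\leq p$ be any nonzero projection. Then $E$ is also a tower on the corner $eX$, so by Lemma \ref{LemUnique} the maps $a_\pm$ constructed for $eX$ are the restrictions of those for $X$. Computing them with a left tower in $e\cL e$ gives $d_\ell(a_+(eX))\leq\lambda\tau(e)$ and $d_r(a_-(eX))\leq\lambda\tau(e)$. The estimates on $Xf$ follow in the same way, keeping $D$ fixed.
\end{proof}

\section{Homomorphisms and mirrors}\label{SecHom}

\subsection{Unitarization}
The following lemma extends the theorem of F.-H. Vasilescu and L. Zsid\'o on uniformly bounded groups \cite{VZ}. The extremal problem in the proof is modeled on the John ellipsoid and on the num\'eraire of a convex set of random variables (see \cite{Kardaras}).

\begin{lemma}\label{LemUnit}
Let $g\in\Proj(\cL)$ have finite trace and let $G$ be a subgroup of the invertible group of $g\cF g$. Suppose that $\sup_{\gamma\in G}\|\gamma y_*\|_2<\infty$ for some invertible $y_*\in g\cF g$. Then $s^{-1}Gs$ consists of unitaries for some invertible $s\in g\cF g$.
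\end{lemma}

\begin{proof}
We work in $g\cF g$ and normalize so that $g=1$ and $\tau(1)=1$. The set
\[B=\{y:\ \|\gamma y\|_2\leq1\text{ for all }\gamma\in G\}\]
is convex, bounded, and closed in $L_2$. It is invariant under left multiplication by $G$ and right multiplication by unitaries. We may assume $y_*\in B$.

For $0<\eps<1$, let $f:\R\to\R$ have derivative $1/\max(t,\eps)$. The function $y\mapsto\tau(f(\re y))$ is concave and continuous on $L_2$, so it attains its maximum over $B$ at some $y_\eps$. For every $y$ and $t\in\R$ we have $\tau(\chi_{(t,\infty)}(\re y))\leq\tau(\chi_{(t,\infty)}(|y^*|))$. Since $f$ is increasing and $|y_\eps^*|\in B$, we may take $y_\eps\geq0$. Put $h_\eps=\max(y_\eps,\eps)$. Differentiating at $y_\eps$ toward $y\in B$ gives $\re\tau(h_\eps^{-1}y)\leq\tau(h_\eps^{-1}y_\eps)\leq1$. By right unitary invariance,
\begin{equation}\label{john}
\|h_\eps^{-1}y\|_1\leq1,\qquad\forall y\in B.
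\end{equation}
Taking $y=y_*$ shows that the family $(h_\eps^{-1})$ is bounded in measure. So is $(h_\eps)$.

Fix $\gamma\in G$, put $x=h_\eps^{-1}\gamma h_{\eps'}$, and let $\eps,\eps'\to0$. Since $\|h_\eps-y_\eps\|_\infty\leq\eps$, \eqref{john} shows that both $x$ and $x^{-1}$ differ from elements of the unit ball of $L_1$ by terms tending to zero in measure. Hence the spectral distributions of $|x|$ are asymptotically tight in $(0,\infty)$, and every limit distribution $\nu$ satisfies $\int(t+t^{-1})\,d\nu(t)\leq2$. So $\nu$ is concentrated at $1$, and $xx^*\to1$ in measure. Therefore
\[\gamma h_{\eps'}^2\gamma^*-h_\eps^2=h_\eps(xx^*-1)h_\eps\to0\quad\text{in measure}.\]
The case $\gamma=1$ shows that $h_\eps^2$ has a limit $k$, which is invertible because $h_\eps^{-2}k\to1$. The general case gives $\gamma k\gamma^*=k$. Take $s=k^{1/2}$.
\end{proof}

\subsection{Even maps come from homomorphisms}
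In this subsection $(\cN,\tau)$ is any von Neumann algebra of type $\two_1$ with a faithful normal finite trace, and $b:\cN\to\cF$ is a linear map with
\begin{equation}\label{leftc}
d_\ell(b(e\cN))\leq\lambda\tau(e),\qquad\forall e\in\Proj(\cN).
\end{equation}
Even maps on $pL_2p$ satisfy this with $\cN=p\cL p$, and odd maps satisfy it with $\cN=(p\cL p)^\op$. We follow the classical construction of a representation from a Hankel matrix of finite rank \cite{Fliess}.

\begin{lemma}\label{LemHankel}
For all $y_1,\dots,y_m,z_1,\dots,z_m\in\cN$, the matrix $[b(y_iz_j)]_{i,j}$ has rank at most $\lambda\tau(1_\cN)$.
\end{lemma}

\begin{proof}
Let $(e_{kl})$ be a unital system of $n\times n$ matrix units in $\cN$, and put $\delta=\lambda\tau(1_\cN)/n$. Let $V$ be the span of the elements $y_ie_{k1}$. Then $d_\ell(b(v\cN))\leq\delta$ for $v\in V$. Lemma \ref{LemLeft}, applied to $(v,z)\mapsto b(vz)$, gives a projection $P$ with $\tau(P)\leq\delta$ and
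\[P^\perp b(y_iz_j)=\sum_{k=1}^nA(y_ie_{k1})\,P\,b(v_0e_{1k}z_j).\]
So the rank in question is at most $n\delta+m\delta$. Let $n\to\infty$.
\end{proof}

\begin{proposition}\label{PropReal}
Suppose that $b$ also extends to a bounded operator $L_2(\cN)\to L_2$. Then there are a projection $g\in\cL$ of finite trace, a normal unital $*$-homomorphism $\theta:\cN\to g\cL g$, and $\eta,\zeta\in\cF$ such that
\[b(x)=\eta\,\theta(x)\,\zeta,\qquad\forall x\in\cN.\]
Moreover, there are projections $g_k\uparrow g$ such that each $g_k\theta(\cdot)g_k$ is a modification of $b$.
\end{proposition}

\begin{proof}
\textit{Factorization.} We define kernels $\kappa_k:\cN\times\cN\to\cF$, starting from $\kappa_0(y,z)=b(yz)$. Let $\rho_k$ be the supremum of the ranks of the finite submatrices of $\kappa_k$. By Lemma \ref{LemHankel}, $\rho_0<\infty$. Choose a finite submatrix $T_k=\kappa_k(I,J)$ of rank at least $\rho_k/2$, and put
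\[\kappa_{k+1}(y,z)=\kappa_k(y,z)-\kappa_k(y,J)T_k^+\kappa_k(I,z).\]
By \eqref{wedd}, $\rho_{k+1}=\rho_k-\rk T_k$. As $\cL$ is properly infinite, the matrices $T_k^+$ factor through mutually orthogonal projections of $\cL$ of traces $\rk T_k$. Their sum $g$ has trace $\rho_0$. Summing the left factors and the right factors in the rank metric, we obtain maps $A:\cN\to\cF g$ and $B:\cN\to g\cF$ with
\[b(yz)=A(y)B(z).\]
For a finite set $I\subset\cN$, write $A(I)$ for the column and $B(I)$ for the row of values. Since $\tau(g)=\rho_0$, there are increasing finite sets $I_k$ with $s_r(A(I_k))\uparrow g$ and $f_k:=s_\ell(B(I_k))\uparrow g$. In particular $A(y)$ is determined by the products $A(y)B(z)$, so $A$ is linear. Likewise, $t\in g\cF$ is determined by the products $A(y)t$.

\textit{The homomorphism.} Let $\theta_k(x)=(B(xz))_{z\in I_k}B(I_k)^+$. Then $A(y)\theta_k(x)=A(yx)f_k$ for all $y$, so $\theta_l(x)f_k=\theta_k(x)$ for $l\geq k$. Thus $\theta_k(x)$ converges in rank to some $\theta(x)\in g\cF g$, and $A(y)\theta(x)=A(yx)$. It follows that $\theta$ is a unital homomorphism and that
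\begin{equation}\label{real}
A(y)\theta(x)B(z)=b(yxz).
\end{equation}
Hence $s_r(A(I_k))\theta(x)f_k=A(I_k)^+[b(yxz)]_{y,z\in I_k}B(I_k)^+$. Choose projections $g_k\leq s_r(A(I_k))\wedge f_k$ with $\tau(g-g_k)\to0$ such that $g_kA(I_k)^+$ and $B(I_k)^+g_k$ are bounded. After passing to a subsequence and taking meets of tails, $g_k\uparrow g$. Each $g_k\theta(\cdot)g_k$ is a modification of $b$.

\textit{The involution.} Choose $C_k\geq1$ with $\|g_k\theta(u)g_k\|_2\leq C_k$ for all unitaries $u\in\cN$. Then $h=\sum_{k\geq1}2^{-k}C_k^{-1}g_k$ is invertible in $g\cF g$, and $\|h\theta(u)h\|_2\leq1$. Apply Lemma \ref{LemUnit} to the group of all $h\theta(u)h^{-1}$, with $y_*=h^2$. We get an invertible $s$ for which $s^{-1}\theta(\cdot)s$ preserves unitaries, and so is a $*$-homomorphism into $g\cL g$. Replace $(A,\theta,B)$ by $(As,s^{-1}\theta(\cdot)s,s^{-1}B)$. This preserves \eqref{real}, and we choose new projections $g_k$ as above. Take $\eta=A(1)$ and $\zeta=B(1)$.

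The functionals $\tau(g_k\theta(\cdot)g_k)$ are $\|\cdot\|_2$-continuous and converge in norm to $\tau\circ\theta$. So $\tau\circ\theta$ is normal, and hence so is $\theta$.
\end{proof}

\subsection{Mirrors}

\begin{proposition}\label{PropOdd}
Let $a\in\cB(L_2)$ be vector constrained.
\begin{enumerate}
\item The type $\one$ and type $\two$ summands of $L_2$ are invariant under $a$.
\item If $a_-\neq0$ on some corner, then $\cL$ has a mirror.
\end{enumerate}
\end{proposition}

\begin{proof}
By uniqueness in Theorem \ref{ThmSplit}, it suffices to consider corners $pL_2p$. Take $P$ as in that theorem and apply Proposition \ref{PropReal} to $a_\pm^P$. In either case the finite algebra $\cQ=g\cL g$ contains $\mathrm M_n(\C)$ unitally for every $n$, unless it is zero. So $g$ lies in the type II summand, as do the values of $a_\pm^P$. Letting $\tau(P)\to0$ and varying $p$, we see that $a$ preserves this summand. The same holds for $a^*$, which proves (1).

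For (2), choose $P$ with $a_-^P\neq0$ and let $\theta:\cN=(p\cL p)^\op\to\cQ$ be the associated homomorphism. For some nonzero projection $g_0\in\cQ$, the map $x\mapsto g_0\theta(x)g_0$ is vector constrained. Its adjoint restricts to a map $\Phi:\cQ\to L_2(\cN)$ satisfying, for some $C$,
\[\tau(\Phi(z)x)=\tau(zg_0\theta(x)g_0)\quad\text{and}\quad\rk\Phi(z)\leq C\rk z.\]
For finitely many $z_j\in\cQ$ and $x_j\in\cN$,
\[\Big\|\sum_jz_jg_0\theta(x_j)\Big\|_2^2=\sum_{i,j}\tau\big(x_i^*\Phi(z_i^*z_j)x_j\big).\]
So the matrix $[\Phi(z_i^*z_j)]$ is positive, and its rank is the dimension of the right $\cN$-module generated by the vectors $z_jg_0$. For $e\in\Proj(\cQ)$, positivity for the pair $(e,ez)$ gives $s_\ell(\Phi(ez))\leq s_\ell(\Phi(e))$. Thus $d_\ell(\Phi(e\cQ))\leq C\tau(e)$. Now Lemma \ref{LemHankel}, applied to $\Phi$, bounds all these dimensions by $C\tau(g)$.

The closed span of $\cQ g_0\theta(\cN)$ therefore has finite dimension over $\cN$. It equals $L_2(\cQ)q$ for a nonzero projection $q\in\cQ$ that commutes with $\theta(\cN)$, and it contains $L_2(q\cL q)$ as a submodule. So $x\mapsto\theta(x)q$ is a mirror.
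\end{proof}

\begin{lemma}\label{LemShrink}
If $\cL$ has a mirror, then $p_0\cL p_0$ has a mirror $\theta:p\cL p\to q\cL q$ such that $C^{-1}\tau\leq\tau\circ\theta\leq C\tau$ for some $C$, and such that the induced operator $pL_2p\to qL_2q$ is vector constrained. In particular, $\cM$ is chiral if and only if $\cL$ is.
\end{lemma}

\begin{proof}
A mirror $\theta:\cN=p\cL p\to\cQ=q\cL q$ remains a mirror if we multiply it by a nonzero central projection of $\cQ$, or restrict it to $e\cN e\to\theta(e)\cQ\theta(e)$ with $\theta(e)\neq0$. Traces are not renormalized, so neither operation increases dimensions.

The function $f\mapsto\dim_\cN(fL_2(\cQ))$ on $\Proj(\cQ)$ comes from a finite normal trace on $\cQ$. After a cut of the first kind, we may thus assume that
\begin{equation}\label{dim}
\dim_\cN(fL_2(\cQ))\leq C\tau(f),\qquad\forall f\in\Proj(\cQ),
\end{equation}
and that $q$ is subequivalent to a finite direct sum of copies of $p_0$. Next, $\tau\circ\theta$ is a nonzero finite normal trace on $\cN$. After restricting to a central summand and enlarging $C$, we have $C^{-1}\tau\leq\tau\circ\theta\leq C\tau$, and both $p$ and $q$ are subequivalent to a sum of $k$ copies of $p_0$, for some $k$. Divide $p$ into $k$ equivalent projections and restrict to one of them. The estimates persist, and now $p,q\precsim p_0$. Conjugating by partial isometries, we get $p,q\leq p_0$.

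The induced operator $\hat\theta$ is bounded, and $\rk\hat\theta(\xi)\leq\tau(\theta(s_\ell(\xi)))\leq C\rk\xi$. It is a map of left $\cN$-modules, and so is its adjoint. By \eqref{dim}, $\hat\theta^*(fL_2(\cQ))$ lies in a submodule $L_2(\cN)e$ with $\tau(e)\leq C\tau(f)$. Hence $\rk\hat\theta^*(\eta)\leq C\rk\eta$.
\end{proof}

\section{The even and odd parts are bounded}\label{SecBounded}

In this section $\cL$ has type II and $a\in\cB(L_2)$ is $\lambda$-vector constrained. By uniqueness, the maps in Theorem \ref{ThmSplit} fit together into linear maps $a_\pm:L_2\cap\cF\to\cF$, and taking even or odd parts commutes with modifications. Note that $\rk a_\pm(x)\leq\lambda\rk x$.

\begin{lemma}\label{LemL1}
For $x\in\cL\cap\cF$ we have $\|a_\pm(x)\|_1\leq\sqrt{\lambda\rk x}\,\|a\|\,\|x\|_2$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $a_+$. Choose $p$ of finite trace with $x\in\cN=p\cL p$. By Theorem \ref{ThmSplit} and Proposition \ref{PropReal}, there are projections $P$ of arbitrarily small trace such that
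\[a_-^P(y)=\eta\,\theta(y)\,\zeta,\qquad\forall y\in\cN,\]
where $\theta$ is a $*$-anti-homomorphism. Enlarging $P$ slightly, we may assume that $\eta$ and $\zeta$ are bounded.

Let $(e_{ij})$ be $n\times n$ matrix units with $\sum_ie_{ii}=s_\ell(x)$, and put $\delta=\lambda\rk(x)/n$. Consider the matrices $Y=[a_+^P(e_{ij}x)]_{i,j}$ and $Z=[a_-^P(e_{ij}x)]_{i,j}$. We have $\|Y+Z\|_2\leq\sqrt n\,\|a\|\|x\|_2$. Because $\theta$ reverses products, $[\theta(e_{ij})]_{i,j}$ is a partial isometry. So $\|Z\|_\infty\leq C:=\|\eta\|_\infty\|x\|_\infty\|\zeta\|_\infty$, independently of $n$.

Apply Lemma \ref{LemLeft} to $(v,y)\mapsto a_+^P(vy)$, with $v$ in the span of the $e_{i1}$ and $y\in\cN$. We get a projection $R$ with $\tau(R)\leq\delta$ and $R^\perp Y_{ij}=A(e_{i1})R\,a_+^P(v_0e_{1j}x)$. The left support $E$ of $[R^\perp Y_{ij}]$ therefore has trace at most $\delta$, and $[R^\perp Y_{ij}]=EY$. Summing the diagonal entries,
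\[\|R^\perp a_+^P(x)\|_1\leq\|EY\|_1\leq\|E\|_2\|Y+Z\|_2+\|E\|_1\|Z\|_\infty\leq\sqrt{\lambda\rk x}\,\|a\|\|x\|_2+C\delta.\]
Let $n\to\infty$ and then $\tau(P)\to0$, using lower semicontinuity.
\end{proof}

\begin{lemma}\label{LemAdj}
If $a$ is even, then so is $a^*$. By symmetry, if $a$ is odd, then so is $a^*$.
\end{lemma}

\begin{proof}
We show that $c=(a^*)_-$ vanishes on a given corner $X=pL_2q$. Write $X=X_0\otimes\C^n$ using a right tower. Lemma \ref{LemLeft} gives
\[P^\perp c(\zeta\otimes v)=A(v)P\,c(\zeta\otimes v_0),\qquad\text{with }\tau(P)\leq\lambda\tau(q)/n.\]
Since $a=a_+$, the projection $R=s_\ell(a(PL_2))$ has trace at most $\lambda\tau(P)$. The map $\xi\mapsto Pa^*(R^\perp\xi)$ is zero, so its odd part $\xi\mapsto Pc(R^\perp\xi)$ is zero. By the displayed formula, $P^\perp c$ vanishes on $(p\wedge R^\perp)X$. Hence $\rk c(\xi)\leq\tau(P)+\lambda\tau(R)$ for all $\xi\in X$. Let $n\to\infty$.
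\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBounded}]
We first check that
\begin{equation}\label{dual}
\tau\big(z^*a_\pm(x)\big)=\tau\big((a^*)_\pm(z)^*x\big),\qquad\forall x,z\in\cL\cap\cF.
\end{equation}
Choose a corner $pL_2p$ containing $x$, and $P$ as in Theorem \ref{ThmSplit}. By Lemma \ref{LemAdj} and uniqueness, the adjoint of $\xi\mapsto a_\pm^P(p\xi p)$ sends $z$ to $p\,(a^*)_\pm(P^\perp zP^\perp)\,p$. This is \eqref{dual} with $P^\perp zP^\perp$ in place of $z$. As $\tau(P)\to0$, the difference $z-P^\perp zP^\perp$ stays bounded and tends to zero in rank. Lemma \ref{LemL1} lets us pass to the limit on both sides.

Now suppose that $x,z\in\cL\cap\cF$ have bounded partial inverses. Fix $\rho>1$, put $x_k=x\chi_{(\rho^k,\rho^{k+1}]}(|x|)$ for $k\in\Z$, and define $z_k$ similarly. Only finitely many are nonzero. As $\rk x_k\leq\rho^{-2k}\|x_k\|_2^2$, Lemma \ref{LemL1} gives $\|a_\pm(x_k)\|_1\leq\sqrt\lambda\,\|a\|\rho^{-k}\|x_k\|_2^2$, and similarly for $(a^*)_\pm(z_k)$. Using \eqref{dual},
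\begin{align*}
|\tau(z^*a_\pm(x))|&\leq\sum_k\|a_\pm(x_k)\|_1\Big\|\sum_{l\leq k}z_l\Big\|_\infty+\sum_l\|(a^*)_\pm(z_l)\|_1\Big\|\sum_{k<l}x_k\Big\|_\infty\\
&\leq\sqrt\lambda\,\|a\|\big(\rho\|x\|_2^2+\|z\|_2^2\big).
\end{align*}
Let $\rho\to1$, and take for $z$ the spectral truncations of $a_\pm(x)$, scaled so that $\|z\|_2=\|x\|_2$. We obtain $\|a_\pm(x)\|_2\leq2\sqrt\lambda\,\|a\|\|x\|_2$. Every $x\in L_2\cap\cF$ is the limit in rank of its spectral truncations, so this inequality holds on all of $L_2\cap\cF$.

Thus $a_\pm$ extend to bounded operators, with adjoints $(a^*)_\pm$ by \eqref{dual}. The support estimates and uniqueness come from Theorem \ref{ThmSplit}. Compression to $H$ is a modification, so $a_\pm\in\cB(H)$ when $a\in\cB(H)$.
\end{proof}

\begin{example}\label{ExSharp}
Let $\cM$ be the group factor of the free group $\mathbb F_\infty$, acting on $\ell_2(\mathbb F_\infty)$. The self-adjoint unitary $t:\delta_g\mapsto\delta_{g^{-1}}$ is $1$-odd. Let $b$ be the sum of the conjugations by $k\geq2$ free generators. Then $a=b-bt$ is $\lambda$-vector constrained with $\lambda=2k$, and $a_+=b$ has norm $k$. Centralizers of nontrivial elements are cyclic, so the conjugation representation on $\delta_1^\perp$ is weakly contained in the regular representation. There the sum of $k$ free generators has norm $2\sqrt{k-1}$ \cite{AO}. Since $1-t$ has range in $\delta_1^\perp$, we get $\|a\|\leq4\sqrt k$. Hence $\|a_+\|\geq\frac16\sqrt\lambda\,\|a\|$.
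\end{example}

\section{Vector support expansion C*-algebras}\label{SecMain}

\subsection{When there is no quantum coarse structure}
The argument below is an adaptation of the one given for $\cB(\ell_2)$ in \cite[Theorem 5.12]{BES}.

\begin{proposition}\label{PropNotRoe}
If $\cM$ has a mirror, or if $t_kw_k\neq0$ for all $k$, then $\cstv(\cM,\tau)$ is not a quantum uniform Roe algebra on $\cM\subset\cB(H)$.
\end{proposition}

\begin{proof}
We first find a vector constrained $a\in\cB(H)$, a constant $c>0$, and, for every $n$, two systems of nonzero $n\times n$ matrix units $(e^n_{ij})$ and $(f^n_{ij})$ in $p_0\cL p_0\cap\cF$, such that
\[a(e^n_{1i})=f^n_{i1}\quad\text{and}\quad\tau(f^n_{11})\geq c^2\tau(e^n_{11}).\]
We also require the systems $e^n$ to be mutually orthogonal, and likewise the systems $f^n$.

If there is a mirror, let $a$ be induced by the map $\theta$ of Lemma \ref{LemShrink}. Choose mutually orthogonal systems $e^n$ in its domain and put $f^n_{ij}=\theta(e^n_{ji})$. If all $t_kw_k$ are nonzero, the type I summand of $p_0\cL p_0$ has homogeneous summands of infinite or arbitrarily large degree. Let $a$ be compression to this type I summand followed by matrix transposition. For $e^n=f^n$ take standard matrix units in disjoint diagonal blocks, cut by central projections to have finite trace.

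Write $R(x)\in\cM'$ for right multiplication by $x\in p_0\cL p_0$, and define
\[\Psi(b)=\sum_n\frac1{\sqrt n}\sum_{i=1}^nR(f^n_{1i})\,b\,R(e^n_{1i}),\qquad b\in\cB(H).\]
The column $(n^{-1/2}R(e^n_{1i}))_{n,i}$ is a contraction, since $\|\xi e^n_{1i}\|=\|\xi e^n_{11}\|$. The row $(R(f^n_{1i}))_{n,i}$ is a contraction, since its entries have orthogonal ranges. So the sum converges weak$^*$, $\|\Psi\|\leq1$, and $\Psi$ maps each quantum relation into itself.

We have $\Psi(a)(e^n_{11})=n^{-1/2}\sum_if^n_{ii}$. If $d$ is $\lambda$-vector constrained, then $P=s_\ell(d(e^n_{11}))$ has trace at most $\lambda\tau(e^n_{11})$, and so
\[\|(\Psi(a)-d)(e^n_{11})\|^2\geq\frac1n\Big\|P^\perp\sum_if^n_{ii}\Big\|_2^2\geq\Big(c^2-\frac\lambda n\Big)\|e^n_{11}\|_2^2.\]
Thus $\Psi(a)$ has distance at least $c$ from $\cstv(\cM,\tau)$. If this algebra were a quantum uniform Roe algebra, some quantum relation inside it would contain an operator $b$ with $\|a-b\|<c$. Then $\Psi(b)\in\cstv(\cM,\tau)$ and $\|\Psi(a)-\Psi(b)\|<c$, a contradiction.
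\end{proof}

\subsection{The type I summand}
If $t_Nw_N=0$, then the matrices making up $H_\one$ have rank less than $N$, so
\begin{equation}\label{compare}
\mu(s^\cZ(\xi))\leq\tau(s^\cM(\xi))\leq N\mu(s^\cZ(\xi)),\qquad\forall\xi\in H_\one.
\end{equation}
By \cite[Theorem 5.10]{BES}, the vector constrained operators on $H_\one$ are then exactly the constrained operators for the abelian algebra $(\cZ,\mu)$.

\begin{proposition}\label{PropTypeI}
If there is a row--column exchange, then $\cstv(\cM,\tau)\neq\cstu(\cM,\mathscr V_\tau)$. If there is none, then every vector constrained operator on $H_\one$ is constrained.
\end{proposition}

For $b\in\cB(H_\one)$ and $x\in\Proj(\cZ)$, put $\varphi_b(x)=s^\cZ_\ell(bx)$. This map preserves joins, and $\varphi_{qbp}(x)=q\varphi_b(px)$ for $p,q\in\Proj(\cZ)$.

\begin{lemma}\label{LemLocal}
Let $b\neq0$ be $\lambda$-constrained for $(\cZ,\mu)$. There are nonzero $p,q\in\Proj(\cZ)$ and a $*$-isomorphism $\alpha:\cZ p\to\cZ q$ such that $\alpha\leq\varphi_b$ and $\alpha^{-1}\leq\varphi_{b^*}$ on projections. In particular, $\lambda^{-1}\mu\leq\mu\circ\alpha\leq\lambda\mu$.
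\end{lemma}

\begin{proof}
Choose $e\in\Proj(\cZ)$ of finite trace with $be\neq0$. For a finite partition $\pi$ of $e$, let $F_\pi=\sum_{x\in\pi}\varphi_b(x)$. These integer-valued functions increase under refinement and have integrals at most $\lambda\mu(e)$, so they converge in $L_1$ to some $F\neq0$. For a suitable $\pi$, the projection $q_1=\{F=F_\pi>0\}$ is nonzero. Choose $p_1\in\pi$ with $q_1bp_1\neq0$. Splitting $p_1$ into $x$ and $p_1-x$ increases $F_\pi$ by $\varphi_b(x)\varphi_b(p_1-x)$, which must therefore vanish on $q_1$. So $\varphi_{q_1bp_1}$ preserves orthogonality.

This property survives further compression by projections of $\cZ$. Repeating the argument for the adjoint, we find a nonzero compression $c$ of $b$ for which both $\varphi_c$ and $\varphi_{c^*}$ preserve orthogonality. Let $p=\varphi_{c^*}(1)$ and $q=\varphi_c(1)$. For $x\leq p$, the relation $\varphi_c(x)\perp\varphi_c(p-x)$ gives $\varphi_{c^*}\varphi_c(x)\leq x$. The same holds for $p-x$, and the two left sides have join $p$. Hence $\varphi_{c^*}\varphi_c(x)=x$. Similarly $\varphi_c\varphi_{c^*}(y)=y$ for $y\leq q$. The resulting Boolean isomorphism extends to $\alpha$.
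\end{proof}

\begin{proof}[Proof of Proposition \ref{PropTypeI}]
Let $\alpha:\cZ z\to\cZ z'$ be a row--column exchange with constant $C$, extended to the $L_2$-spaces. For $\xi\in H_\one$, let $a\xi$ be the matrix whose only nonzero entries are
\[(a\xi)_{j1}=t_j\,\alpha(z\xi_{1j}),\qquad j=1,2,\dots.\]
Each $a\xi$ is a single column, so $\rk a\xi=\mu(s^\cZ(a\xi))\leq C\rk\xi$. Each $a^*\xi$ is a single row and satisfies the same bound. Thus $a$ is vector constrained.

Given $k$, choose a nonzero projection $x\leq zw_k$ in $\cZ$ with $\mu(x)<\infty$ and $\alpha(x)\leq t_k$. The vectors $\xi_j=x\otimes e_{1j}$, $j\leq k$, lie in the range of $q=x\otimes e_{11}\in\cM$, and $a\xi_j=\alpha(x)\otimes e_{j1}$. If $b$ is $\lambda$-constrained and $P=s^\cM_\ell(bq)$, then
\[k\mu(x)\|a-b\|^2\geq\sum_{j=1}^k\|P^\perp a\xi_j\|^2\geq k\mu(\alpha(x))-\tau(P)\geq\Big(\frac kC-\lambda\Big)\mu(x).\]
Letting $k\to\infty$ gives $\|a-b\|^2\geq1/C$. So $a\notin\cstu(\cM,\mathscr V_\tau)$.

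Now suppose there is no exchange. The identity of $\cZ$ is not one, so $t_Nw_N=0$ for some $N$. Let $a\in\cB(H_\one)$ be vector constrained, hence $\lambda$-constrained for $(\cZ,\mu)$ with some $\lambda$.

We claim that $t_kaw_k=0$ for some $k$. Suppose not, and put $t_\infty=\bigwedge t_k$ and $w_\infty=\bigwedge w_k$. We have $t_\infty aw_\infty=0$, since otherwise Lemma \ref{LemLocal} would give an exchange. So for every $k$ there is $j\geq k$ such that $(t_j-t_{j+1})aw_k$ or $t_ka(w_j-w_{j+1})$ is nonzero. Lemma \ref{LemLocal} now gives isomorphisms $\alpha_i:\cZ p_i\to\cZ q_i$, with $0\neq p_i\leq w_i$ and $q_i\leq t_i$, such that either the $q_i$ or the $p_i$ are mutually orthogonal. We treat the first case; the second uses $a^*$ and the $\alpha_i^{-1}$.

If a nonzero projection $x$ of finite trace lies under $J$ of the $p_i$, then $J\mu(x)/\lambda\leq\mu(\varphi_a(x))\leq\lambda\mu(x)$. So $J\leq\lambda^2$. For each $i$, let $p_i'$ be a nonzero product of the $p_j$ over a maximal set of indices containing $i$. Any two of the $p_i'$ are equal or orthogonal, and each occurs finitely often. Along a subsequence they are mutually orthogonal, and the direct sum of the maps $\alpha_i|_{\cZ p_i'}$ is an exchange. This contradiction proves the claim.

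Fix such a $k$ and let $q\in\Proj(\cM_\one)$. It suffices to treat the cases $q\leq w_k$ and $q\perp w_k$. In the first case the range of $aq$ is orthogonal to $t_k$, so
\[\tau(s^\cM_\ell(aq))\leq k\mu(s^\cZ_\ell(aq))\leq k\lambda\tau(q).\]
For the second case we use dimension over $(\cZ,\mu)$. Given $\xi\in H_\one$ and a finite partition $\pi$ of $s^\cZ(\xi)$, the $\cZ$-module generated by $\{ax\xi:x\in\pi\}$ has dimension at most $\sum_{x\in\pi}\mu(\varphi_a(x))\leq\lambda\mu(s^\cZ(\xi))$. These modules increase with $\pi$, so the same bound holds for the closed span of $\cZ a\cZ\xi$. If $q\perp w_k$, then $qH$ has dimension at most $k\tau(q)$. Decomposing it into cyclic modules, we find that the closed span of $\cZ aqH$ has dimension at most $k\lambda\tau(q)$. Decompose this module into cyclic modules as well, and apply \eqref{compare} to their generators. We get $\tau(s^\cM_\ell(aq))\leq Nk\lambda\tau(q)$.

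The same reasoning applies to $a^*$, so $a$ is constrained.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Suppose that $\cM$ is chiral and $a$ is $\lambda$-vector constrained. By Proposition \ref{PropOdd} and Lemma \ref{LemShrink}, $a$ preserves $H_\one$ and $H_\two$, and the odd parts of $a$ and $a^*$ vanish on every corner. By Theorem \ref{ThmSplit}, both operators are $\lambda$-even on every corner. Hence
\begin{equation}\label{same}
a|_{H_\two}\text{ is $\lambda$-constrained.}
\end{equation}

(1) The conditions are necessary by Proposition \ref{PropNotRoe}. Assume they hold, and let $(\cM_0,\tau_0)=(\cZ\oplus\cM_\two,\mu\oplus\tau)$. By \eqref{same} and the remark after \eqref{compare}, every vector constrained operator for $\cM$ is constrained for $\cM_0$. Conversely, a constrained operator for $\cM_0$ is vector constrained for $\cM_0$, and so for $\cM$ by \eqref{compare}. Thus $\cstv(\cM,\tau)=\cstu(\cM_0,\mathscr V_{\tau_0})$. Since $\cM'\subset\cM_0'$, the members of $\mathscr V_{\tau_0}$ are quantum relations on $\cM$. Their weak$^*$-closed $\cM'$-subbimodules form a quantum coarse structure on $\cM$ with the same union.

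(2) Clearly (a) implies (b). If (b) holds, then $\cM$ is chiral by (1), and there is no exchange by Proposition \ref{PropTypeI}. Finally, (c) implies (a) by \eqref{same} and Proposition \ref{PropTypeI}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorFactor}]
A mirror of a $\two_1$-factor is a finite index inclusion of $(p\cM p)^\op$ in $q\cM q$. By amplifying or reducing, one exists if and only if $\cM$ is virtually isomorphic to $\cM^\op$. Apply Proposition \ref{PropNotRoe} and \eqref{same}.
\end{proof}

\subsection{Examples}

\begin{example}
The two parts of Theorem \ref{ThmMain} describe different classes. Let $\cM=\C\oplus\cB(\ell_2)$ act on $H=\ell_2\oplus\ell_2$, with minimal projections of trace $1$. Nonzero vectors have rank $1$ or $2$, so $\cstv(\cM,\tau)=\cB(H)$, which is a quantum uniform Roe algebra. But the first summand of $H$ is an infinite row and the second is an infinite column. So there is a row--column exchange, and $\cstu(\cM,\mathscr V_\tau)$ is strictly smaller.
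\end{example}

\begin{example}\label{ExChiral}
The factor of an infinite conjugacy class group has a mirror, induced by $g\mapsto g^{-1}$. This includes the hyperfinite $\two_1$-factor and the free group factors.

A chiral $\two_1$-factor can be obtained from a theorem of S. Vaes \cite{Vaes}. Let $\Gamma$ be the group of affine maps of $\Q^2$ with determinant of the form $2^{n_1}3^{n_2}5^{n_3}$, and let $\nu:\Gamma\to\Z^3$ record the exponents. Let $B$ be a real alternating form on $\Z^3$ such that $1,B_{12},B_{13},B_{23}$ are linearly independent over $\Q$. Put $\Omega(g,h)=\exp(2\pi iB(\nu(g),\nu(h)))$, and form the twisted generalized Bernoulli crossed product
\[\cM=L_\infty\big([0,1]^{\Q^2}\big)\rtimes_\Omega\Gamma.\]
Its opposite is the same crossed product twisted by $\overline\Omega$.

The action on $\Q^2$ is a ``good action of a good group'' in the sense of \cite[Definition 2.4]{Vaes}. Indeed, the translation subgroup $\Z^2$ is almost normal and has relative property (T); the action is $2$-transitive; the pointwise stabilizer of a set depends only on its affine span; and the fixed points of a nontrivial element lie on a line, while finitely many lines cannot cover $\Q^2$.

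Suppose that $\cM$ and $\cM^\op$ are virtually isomorphic. By \cite[Theorem 2.2]{Vaes}, there are an isomorphism $\delta:\Gamma_1\to\Gamma_2$ between finite index subgroups of $\Gamma$ and a finite-dimensional projective representation of $\Gamma_1$ whose cocycle $\Omega'$ satisfies $\Omega'\cdot(\Omega\circ\delta)=\overline\Omega$. Taking determinants, some positive power of $\Omega\cdot(\Omega\circ\delta)$ is a coboundary. That power is therefore symmetric on commuting pairs.

The group $\ker\nu=\mathrm{SL}_2(\Q)\ltimes\Q^2$ is perfect and generated by divisible subgroups, so it is the commutator subgroup of both $\Gamma_1$ and $\Gamma_2$. Thus $\delta$ induces a matrix $T\in\mathrm{GL}_3(\Q)$. The elements of $\nu(\Gamma_1)$ lift to commuting diagonal matrices in $\Gamma_1$, so the form $B+T^tBT$ is rational. By the choice of $B$, this forces $T$ to act as $-1$ on the three-dimensional space of alternating forms. That is impossible, because this action has determinant $(\det T)^2>0$. So $\cM$ is chiral, and \eqref{vec} and \eqref{proj} are equivalent in each of its normal representations.
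\end{example}

\end{document}
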